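\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\MM}{\textsf{Maximal Matching}}

\title{Sharper Space Bounds for Maximal Matching\\ in Bounded-Deletion Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \MM{} in single-pass graph streams with arbitrarily many edge insertions and at most $K$ deletions. Khanna, Konrad, and Dark showed that the randomized space complexity on $n$-vertex graphs is $\tilde\Theta(n\sqrt K)$, with a gap of almost $\log^7 n$ between their bounds. We give a new algorithm that succeeds with high probability and uses
\[
O\Big(n\sqrt{K\log(2n^2/K)}+n\log^2 n\log\log n\Big)
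\]
bits. We also prove that the second term is necessary once $K\ge\log^{2+\Omega(1)}n$. In this range, the gap drops to $O(\sqrt{\log(2n^2/K)})$.

If the insertions arrive in random order, the same algorithm with different parameters closes the gap. The space complexity in this range is then $\Theta(n\sqrt K+n\log^2n\log\log n)$ bits, and so is the one-way two-party communication complexity on worst-case inputs. Whether the square-root logarithmic factor is needed for arbitrary orders remains open.

Our algorithm keeps a single greedy matching and repairs it in the order in which it was built. Each repair step looks for a neighbor outside a small known set, which costs a constant number of bits per excluded vertex.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and must answer from a memory much smaller than the input. The central question is how many bits this memory needs.

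\smallskip\noindent\textbf{Graph Streams.}
In an insertion-only graph stream \cite{fkmsz04}, the edges of a graph arrive one at a time. Insertion-deletion streams \cite{agm12} also allow edges to be removed. Space bounds in the latter model usually hide poly-logarithmic factors, which come from the use of $\ell_0$-samplers \cite{jst11}. Sometimes these factors are inherent, as for sampling itself \cite{knpwwy17}. Sometimes they are not: Assadi and Shah \cite{as22} removed them for approximate \textsf{Maximum Matching}, meeting the lower bound of Dark and Konrad \cite{dk20} up to a constant.

\smallskip\noindent\textbf{Bounded-deletion Graph Streams.}
A promise of at most $K$ deletions interpolates between the two models. For spanning forests, the dependence on $K$ was recently determined up to constant factors \cite{ccmw26,chhlt26}.

\smallskip\noindent\textbf{The Maximal Matching Problem.}
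Without deletions, \textsc{Greedy} finds a maximal matching with $O(n\log n)$ bits. With unrestricted deletions, $\Omega(n^2)$ bits are needed \cite{dk20}. Khanna, Konrad, and Dark \cite{kkd25} proved a lower bound of $\Omega(n\sqrt K)$ and an upper bound of $\tilde O(n\sqrt K)$, and to our knowledge these are the best previous bounds. Their algorithm, which was not optimized for logarithmic factors, runs $\Theta(n\sqrt K\log^4n/\log\log n)$ samplers of $O(\log^3n)$ bits each. It also stores $\sqrt K$ matchings. Listing these alone takes up to $\Theta(n\sqrt K\log n)$ bits, so approaching the lower bound requires more than cheaper samplers.

\subsection{Our Results}
Throughout, $1\le K\le n^2$, and space is measured in bits, including random seeds. Our main result improves the algorithm of \cite[Theorem~1]{kkd25}.

\begin{theorem}\label{thm:ub}
There is a single-pass randomized algorithm that, on every stream with at most $K$ deletions, outputs a maximal matching with high probability and uses space
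\[
O\Big(n\sqrt{K\log(2n^2/K)}+n\log^2n\log\log n\Big).
\]
If the second term is replaced by $n\log^5n$, the algorithm can be made to run in polynomial time.
\end{theorem}

The second term cannot be removed. In particular, $\Omega(n\sqrt K)$ is not the right bound for high-probability algorithms when $K$ is small.

\begin{theorem}\label{thm:lb}
Let $\gamma>0$ be a constant and $K\ge\log^{2+\gamma}n$. Every single-pass algorithm for \MM{} with at most $K$ deletions and error probability at most $1/n$ needs space $\Omega(n\sqrt K+n\log^2n\log\log n)$. This also holds for random-order streams and for one-way two-party protocols.
\end{theorem}

The first term of Theorem~\ref{thm:lb} is from \cite{kkd25}, and the second is new. Theorems~\ref{thm:ub} and~\ref{thm:lb} agree up to a constant for $\log^{2+\gamma}n\le K\le\log^3n$. For larger $K$ they differ by a factor $O(\sqrt{\log(2n^2/K)})$. We have not removed this factor for arbitrary orders, but we remove it in two standard models.

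\begin{theorem}\label{thm:random}
Let $\gamma>0$ be a constant and $K\ge\log^{2+\gamma}n$. For \MM{} with at most $K$ deletions and error probability $1/n$, the space complexity in random-order streams and the one-way two-party communication complexity are both
\[
\Theta\big(n\sqrt K+n\log^2n\log\log n\big).
\]
\end{theorem}

For $K\ge\log^5n$, this is $\Theta(n\sqrt K)$. We also obtain an optimal bound for arbitrary orders when the deletions are concentrated on few vertices, as they are in the hard instances of \cite{kkd25}.

\begin{theorem}\label{thm:cover}
Let $\log^3n\le k\le n$. Consider streams with any number of deletions, all of which are incident to some unknown set of $k$ vertices. The space complexity of computing a maximal matching with high probability in one pass over such streams is $\Theta(nk)$.
\end{theorem}

\subsection{Techniques}
\subparagraph{Repairing a matching in order.}
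Let $M=(e_1,e_2,\dots)$ be a greedy matching of the inserted edges. We assign every other edge to the endpoint that $M$ matched first. After the stream, we go through $e_1,e_2,\dots$ in order. A vertex that has lost its partner takes any later neighbor that has not been taken yet, even if that neighbor is matched in $M$. This can start a very long chain of replacements. However, each chain holds only one taken vertex ahead of our current position. If $k$ edges of $M$ are deleted, every vertex therefore has to avoid a set $S$ of at most $2k$ vertices.

This is related to the known fact that one change to a graph alters the matched status of few vertices under \textsc{Greedy} (see \cite{bhh19}). Here it replaces the hierarchy of sampled vertex sets in \cite{kkd25}.

\subparagraph{Keeping the damage small.}
Each vertex waits for a random number of edges to free neighbors, at most $L$, before it insists on being matched. Then only about $K/L$ edges of $M$ are deleted. Random partners play the same protective role in dynamic algorithms \cite{bgs11}. Storing the skipped edges takes about $L\log(n/L)$ bits per vertex, and repair takes about $K/L$ bits per vertex. Balancing the two gives Theorem~\ref{thm:ub}.

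\subparagraph{Finding a neighbor outside a known set.}
To find an element of a neighborhood $X$ outside $S$, we combine subsampling \cite{jst11} with short fingerprints. The idea that elements of a set known at query time need only cost $O(1)$ bits each appears in the sparse-neighborhood recovery of Assadi and Shah \cite{as22}. Our sketch has the finer cost $O(\sqrt{|S|\cdot|X\cap S|})$, plus a poly-logarithmic term.

This refinement yields Theorem~\ref{thm:random}. In a random order, a vertex matched early faces a small set $S$, and a vertex matched late has few later neighbors. The product of the two quantities is essentially $O(K)$.

\subparagraph{The lower bound.}
We adapt the encoding argument of Kapralov et al.\ \cite{knpwwy17}, which extracts many elements of a set by adaptive queries. A maximal matching need not reveal any neighbor of a given vertex, since it may leave that vertex unmatched. In that case, however, it covers all remaining neighbors of the vertex, and we show that this reveals as much information.

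\subsection{Outline}
Section~\ref{sec:prelim} fixes the models and tools. Sections~\ref{sec:alg}, \ref{sec:lb}, \ref{sec:random} and~\ref{sec:cover} prove Theorems~\ref{thm:ub}, \ref{thm:lb}, \ref{thm:random} and~\ref{thm:cover}, respectively. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}
\subparagraph{Notation.}
The vertex set is $V=[n]=\{1,\dots,n\}$, where $n$ is sufficiently large, and $\log$ is to base two. We write $V(M)$ for the vertices covered by a matching $M$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. We fix an even integer $t=\Theta(\log n)$ whose leading constant is large enough in terms of $c$. We can then take union bounds over $\poly(n)$ events of probability $2^{-\Omega(t)}$.

\subparagraph{Models.}
A stream inserts absent edges and deletes present ones, and it does not depend on the coins of the algorithm. A deleted edge may be inserted again. The algorithm knows $n$ and $K$. We write $G$ for the final graph and $D$ for the set of pairs that occur in the stream but are not edges of $G$. Thus $|D|\le K$.

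In a \emph{random-order stream}, an adversary fixes a graph $H$ and a set $D\subseteq E(H)$ with $|D|\le K$. The edges of $H$ are then inserted in uniformly random order, and each edge of $D$ is deleted at an arbitrary time after its insertion. The error probability is over the order and the coins.

In the \emph{one-way two-party} problem, Alice holds $H$ and Bob holds $D$. Alice sends one message, and Bob outputs a maximal matching of $H-D$. Since Alice can shuffle her edges, a random-order streaming algorithm gives a protocol whose message is the memory state.

\subparagraph{Probabilistic Tools.}
If $Z$ is binomial or hypergeometric and $r\ge6\Exp Z$, then $\Pr[Z\ge r]\le2^{-r}$ by the Chernoff--Hoeffding bound \cite{h63}. If $Z$ is a sum of $t$-wise independent variables in $[0,1]$ with $\Exp Z=\mu$, and $t\ge4$ is even, then $\Pr[|Z-\mu|\ge A]\le8((t\mu+t^2)/A^2)^{t/2}$ for all $A>0$ \cite{br94}. In particular,
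\begin{equation}\label{eq:tail}
\Pr\big[\,|Z-\mu|\ge\max\{\mu/2,\,4t\}\,\big]\le8\,(3/4)^t .
\end{equation}
A $t$-wise independent hash function from $V$ to $[2^h]$, for $h=O(\log n)$, can be stored in $O(\log^2n)$ bits. An \emph{$\ell_0$-sampler} \cite{jst11} maintains a subset of $V$ under insertions and deletions in $O(\log^3n)$ bits. W.h.p., it returns a uniformly random element of the set, or nothing if the set is empty.

\section{An Improved Algorithm for \MM}\label{sec:alg}
\subsection{Description of the Algorithm}
An \emph{avoidance sketch} maintains a set $X\subseteq V$ under insertions and deletions. At the end it is queried once with a set $S\subseteq V$. The answer is \emph{correct} if it is an element of $X\setminus S$, or $\bot$ when $X\subseteq S$. We prove the following two lemmas in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:sketch}
For every $Q\ge1$, there is an avoidance sketch of $O(\sqrt Q+\log^2n\log(2K))$ bits that is correct w.h.p.\ for every fixed update sequence with at most $K$ deletions and every fixed $S$ with
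\[
|S|\le2K\qquad\text{and}\qquad|S|\cdot|X\cap S|\le Q .
\]
If $K\ge n$, the number of deletions need not be bounded.
\end{lemma}

\begin{lemma}\label{lem:fast}
For every $k\ge1$, there is a polynomial-time avoidance sketch of $O(k+\log^5n)$ bits that is correct w.h.p.\ for every fixed update sequence and every fixed $S$ with $|S|\le k$.
\end{lemma}

Algorithm~\ref{alg:main} has an integer parameter $L\in[n]$ and a parameter $Q$, which it passes to the sketch of Lemma~\ref{lem:sketch}. It builds an ordered matching $M=(e_1,e_2,\dots)$. An edge stays in $M$ even if the stream deletes it. A vertex is \emph{free} while it is not in $V(M)$. We write $F_i=V\setminus V(\{e_1,\dots,e_i\})$, and $F$ for the vertices that are free at the end. A table $T$ holds the pairs that arrived with both endpoints free, each with a presence bit.

\begin{algorithm}[ht]
\caption{Bounded-deletion algorithm with parameters $L$ and $Q$}\label{alg:main}
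\begin{algorithmic}[1]
\STATE $M,T\gets\varnothing$; draw independent uniform counters $c_v\in[L]$ for $v\in V$
\FOR{each update to a pair $uv$}
  \IF{$u$ and $v$ are free and $uv\notin T$}
    \STATE add $uv$ to $T$ as present; decrease $c_u$ and $c_v$ by one
    \IF{$c_u=0$ or $c_v=0$}
      \STATE append $uv$ to $M$
      \STATE for each $w\in\{u,v\}$, start an independent avoidance sketch, and insert into it every vertex $y$ that is still free and has $wy$ present in $T$
    \ENDIF
  \ELSIF{$u$ and $v$ are free, or $uv\in M$}
    \STATE update the presence bit of $uv$
  \ELSE
    \STATE in the sketch of the endpoint that entered $V(M)$ first, insert or delete the other endpoint
  \ENDIF
\ENDFOR
\STATE \textbf{Post-processing:} $M'\gets\varnothing$
\FOR{$i=1,\dots,|M|$}
  \IF{$e_i$ is present and has no endpoint in $V(M')$}
    \STATE add $e_i$ to $M'$
  \ELSE
    \FOR{each endpoint $w$ of $e_i$ with $w\notin V(M')$}
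      \STATE query the sketch of $w$ with $S=V(M')\cap F_i$; if it returns $y\ne\bot$, add $wy$ to $M'$
    \ENDFOR
  \ENDIF
\ENDFOR
\STATE greedily extend $M'$ by the present edges of $T$ with both endpoints in $F$\label{line:greedy}
\RETURN $M'$
\end{algorithmic}
\end{algorithm}

Three properties are immediate. First, counters change only when a pair is inserted for the first time, and $T$ has maximum degree at most $L$. Second, at the end we know $G[F]$ and we know which edges of $M$ are in $G$. Third, the sketch of an endpoint $w$ of $e_i$ sees at most $K$ deletions and ends with the set
\[
X_w=\{y\in F_i: wy\in E(G)\}.
\]

\subsection{Analysis}
We first show that the queried sets are small, however many queries are made.

\begin{lemma}[Repair Lemma]\label{lem:repair}
Let $d_i=|\{e_1,\dots,e_i\}\cap D|$. If all earlier queries were answered correctly, then a query in iteration $i$ has $|S|\le2d_i$. If all queries are answered correctly, then the output is a maximal matching of $G$.
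\end{lemma}
\begin{proof}
We show by induction that $|V(M')\cap F_i|\le2d_i$ throughout iteration $i$. If $e_i$ is added to $M'$, no vertex of $F_i$ becomes matched. If $e_i\in D$, at most two vertices of $F_i$ become matched, and $d_i=d_{i-1}+1$. In the remaining case, an endpoint of $e_i$ already lies in $V(M')$. This endpoint is in $F_{i-1}\setminus F_i$, so it is no longer counted. Only the other endpoint can make a query, so the count does not increase.

Correct answers keep $M'$ a matching of $G$. Suppose that an edge $wy$ of $G$ has both endpoints outside $V(M')$ at the end. It is not in $M$, since it would have been added in its own iteration. It is not inside $F$, because of Line~\ref{line:greedy}. Hence we may assume that $w$ is an endpoint of some $e_i$ and that $y\in F_i$. The sketch of $w$ was then queried with $y\in X_w\setminus S$. So $w$ was matched, a contradiction.
\end{proof}

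Next we bound the number of deleted edges in $M$. A vertex that has waited for long is likely to be matched by its next edge, so the argument uses a potential function.

\begin{lemma}\label{lem:damage}
For every fixed stream and every fixed set $P$ of pairs that occur in it,
\[
\Pr\big[\,|M\cap P|\ge3|P|/L+t\,\big]\le2^{-t}.
\]
\end{lemma}
\begin{proof}
Process the first insertions in order, revealing at each step only which counters reach zero. Given this history, the counters of the free vertices are independent, and $c_v$ is uniform on $[n_v]$, where $n_v=L-\deg_T(v)$. Let $r_v$ be the number of pairs of $P$ at $v$ that have not yet occurred. Define $\Psi=\prod_v\psi_v$, where
\[
\psi_v=\begin{cases}
1+r_v/n_v&\text{if $v$ is free,}\\
2&\text{if $c_v$ reached zero on a pair of $P$,}\\
1&\text{otherwise.}
\end{cases}
\]
We claim that $\Psi$ is a supermartingale. A pair with a non-free endpoint increases no factor. Consider a new pair $uv$ with both endpoints free, and let $\chi\in\{0,1\}$ indicate whether $uv\in P$. For $w\in\{u,v\}$, in terms of the values before this step, put
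\[
\psi'_w=1+\chi\quad\text{if $c_w=1$},\qquad\qquad\psi'_w=1+\frac{r_w-\chi}{n_w-1}\quad\text{otherwise.}
\]
Since $r_w\ge\chi$, the new value of $\psi_w$ is at most $\psi'_w$. If $n_w=1$, then $\psi'_w=1+\chi\le\psi_w$. If $n_w\ge2$, then
\[
\Exp\psi'_w=\frac{1+\chi}{n_w}+\frac{n_w-1}{n_w}\Big(1+\frac{r_w-\chi}{n_w-1}\Big)=1+\frac{r_w}{n_w}=\psi_w .
\]
The variables $\psi'_u$ and $\psi'_v$ are independent given the history, which proves the claim.

Initially $\Psi=\prod_v(1+\deg_P(v)/L)\le e^{2|P|/L}\le2^{3|P|/L}$. At the end, $\Psi\ge2^{|M\cap P|}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Set
\[
\Lambda=\log(2n^2/K)\ge1,\qquad L=\big\lceil\sqrt{K/\Lambda}\,\big\rceil,\qquad Q=(6K/L+2t)^2 .
\]

\noindent\textbf{Space Complexity.}
The matchings, the counters and the work space for queries take $O(n\log n)$ bits, apart from space proportional to the size of one sketch. We store the sorted $T$-neighbors of each vertex by their successive differences, using $O(1+\log g)$ bits for a difference $g$. By concavity, a list of at most $L$ neighbors takes $O(L\log(4n/L))$ bits. Since
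\[
\log(4n/L)\le\tfrac12(\Lambda+3+\log\Lambda)\le3\Lambda,
\]
this is $O(\sqrt{K\Lambda}+\log n)$. Each of the at most $n$ sketches takes $O(\sqrt{K\Lambda}+\log^2n\log(2K))$ bits. Distinguishing $K\le\log^6n$ from $K>\log^6n$ shows that
\begin{equation}\label{eq:additive}
\log^2n\log(2K)=O\big(\sqrt K+\log^2n\log\log n\big),
\end{equation}
and the space bound follows.

\smallskip\noindent\textbf{Correctness.}
By Lemma~\ref{lem:damage}, w.h.p.\ $2|M\cap D|\le\sqrt Q$. Fix counters for which this holds. This fixes the update sequence of every sketch. Each sketch is queried at most once, with a set $S$ that depends only on the coins of other sketches. As long as all answers have been correct, Lemma~\ref{lem:repair} gives $|S|\le\min\{2K,\sqrt Q\}$, so Lemma~\ref{lem:sketch} applies to the next query. By a union bound, all answers are correct w.h.p., and Lemma~\ref{lem:repair} shows that the output is a maximal matching.

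For the polynomial-time version, use the sketch of Lemma~\ref{lem:fast} with $k=\sqrt Q$.
\end{proof}

\subsection{The Avoidance Sketches}\label{sec:sketch}
For a uniformly random $\alpha\in\mathbb F_{2^b}$, the \emph{$b$-bit fingerprint} of a set $Y\subseteq V$ is $\sum_{y\in Y}\alpha^y$. It can be maintained under insertions and deletions in $O(b)$ bits. Two distinct sets have the same fingerprint with probability at most $n/2^b$, since a nonzero polynomial of degree at most $n$ has at most $n$ roots.

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $z=|X\setminus S|$. The sketch has one part for $z>3K$ and one for $z\le3K$. A similar split limits the number of sampling levels in \cite{chhlt26}.

\smallskip\noindent\textbf{Construction.}
The first part keeps $t$ independent uniform samples of the insertions, by reservoir sampling. A sample is flagged if its element is deleted afterwards. If $K\ge n$, then $z>3K$ is impossible and we omit this part.

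For the second part, let $h=\lceil\log(3K)\rceil$ and draw a $t$-wise independent function $g:V\to[2^h]$. For $0\le i\le h$, let $V_i=\{y:g(y)\le2^{h-i}\}$, and keep a fingerprint of $X\cap V_i$ with
\[
b_i=\Big\lceil3\sqrt{2Q/2^i}+24t\log(n+1)\Big\rceil+9t
\]
bits. The total size is $O(\sqrt Q+h\log^2n)$.

\smallskip\noindent\textbf{Query.}
If an unflagged sample lies outside $S$, return it. Otherwise, go through the families
\[
\mathcal C_i=\big\{Y\subseteq V_i:\ 1\le|Y\setminus S|\le24t,\ \ |S|\cdot|Y\cap S|\le Q\big\},\qquad0\le i\le h .
\]
If some $Y\in\mathcal C_i$ has the fingerprint stored at level $i$, return an element of $Y\setminus S$. If there is no such $Y$, return $\bot$.

\smallskip\noindent\textbf{A returned element is in $X\setminus S$.}
This is clear for an unflagged sample. By \eqref{eq:tail}, w.h.p.\ $|S\cap V_i|\le\max\{2|S|/2^i,8t\}$ for all $i$. Fix such a function $g$. If $|S\cap V_i|\le8t$, there are at most $2^{8t}$ choices for $Y\cap S$. Otherwise, Lemma~\ref{lem:tech} in the appendix, with $a=|S\cap V_i|$ and $d=Q/|S|$, bounds the number of choices by $2^{3\sqrt{2Q/2^i}}$. There are at most $(n+1)^{24t}$ choices for $Y\setminus S$. Hence $|\mathcal C_i|\le2^{b_i-t}$. So the probability that a set in $\mathcal C_i$ other than $X\cap V_i$ has the stored fingerprint is at most $n2^{-t}$.

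\smallskip\noindent\textbf{An element is returned if $z\ge1$.}
If $z>3K$, the number of insertions is at most $|X|+K\le z+3K<2z$. The last insertion of each element of $X\setminus S$ gives an unflagged sample outside $S$. So all $t$ samples fail with probability at most $2^{-t}$.

If $1\le z\le3K$, let $i\le h$ be the smallest level with $z/2^i\le16t$. If $i=0$, then $X\in\mathcal C_0$. Otherwise $|(X\setminus S)\cap V_i|$ has mean in $(8t,16t]$, so by \eqref{eq:tail} it lies between $4t$ and $24t$ w.h.p. In that case $X\cap V_i\in\mathcal C_i$, and the query does not return $\bot$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
We may assume $k\le n$. Hash $V$ into buckets with a $t$-wise independent function, where the number of buckets is the smallest power of two that is at least $\max\{1,k/t\}$. For each bucket $B$, keep a $6t$-bit fingerprint of $X\cap B$. Also keep $5t^2$ independent $\ell_0$-samplers for $X$. This takes $O(k+\log^5n)$ bits.

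By \eqref{eq:tail}, w.h.p.\ every bucket contains fewer than $5t$ elements of $S$; if not, the query gives up. For each bucket $B$, compare its fingerprint with those of the at most $2^{5t}=\poly(n)$ subsets of $S\cap B$. A false match in $B$ has probability at most $n2^{-t}$. Thus w.h.p.\ we recover $X\cap B$ for exactly those buckets with $X\cap B\subseteq S$. Delete the recovered elements from all samplers. These deletions do not depend on the coins of the samplers.

Every bucket that is still nonempty has an element outside $S$ and fewer than $5t$ elements inside $S$. So if $X\not\subseteq S$, at least a $1/(5t)$ fraction of the remaining elements lie outside $S$, and w.h.p.\ some sampler returns one. We return such a sample if there is one, and $\bot$ otherwise.
\end{proof}

\section{Space Lower Bound for \MM}\label{sec:lb}
It suffices to prove Theorem~\ref{thm:lb} for one-way protocols. We let all coins be public and denote them by $\rho$, and we let $\ell$ be the length of the message.

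\subsection{The Term $n\sqrt K$}
The next lemma is the bound of \cite{kkd25}, which builds on \cite{dk20}. We include the argument because we need it in this particular form.

\begin{lemma}[\cite{dk20,kkd25}]\label{lem:dk}
Let $q\le n/20$ be a positive integer. A protocol with error at most $1/3$ has $\ell=\Omega(nq)$, even if all deleted edges run between two sets of $9q$ vertices.
\end{lemma}
\begin{proof}
Give Alice $\lfloor n/(20q)\rfloor$ disjoint bipartite graphs with independent, uniformly random $10q\times10q$ biadjacency matrices. Let $\Pi$ consist of her message and $\rho$. Fix one of the matrices, $Y$. Obtain $Z$ by permuting its rows and columns with an independent uniform pair of permutations $\sigma$.

For $(i,j)\in[q]^2$, consider the $9q\times9q$ window of $Z$ with top-left corner $(i,j)$. Let Bob delete the off-diagonal edges of the window, and guess that a diagonal entry is $1$ exactly if it is in his output. A maximal matching contains every diagonal edge, except those with an endpoint matched to one of the $2q$ rows and columns outside the window. So a correct output gives at least $7q$ correct guesses. Given Alice's graph, $\rho$, and the set of positions of $Y$ that form the diagonal, the corner is uniform among these $9q$ positions. Hence the guess for $Z_{ij}$ is correct with probability at least $\frac23\cdot\frac79=\frac{14}{27}$.

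This guess is a function of $\Pi$, $\sigma$, and the entries of $Z$ after $(i,j)$ in row-major order. Fano's inequality and the chain rule in the reverse order give
\[
I(Y:\Pi)=I(Z:\Pi\mid\sigma)\ge q^2\big(1-H_2(13/27)\big),
\]
where $H_2$ is the binary entropy. The matrices are independent, so $\ell$ is at least the sum of these quantities, which is $\Omega(nq)$.
\end{proof}

With $q=\lfloor\sqrt K/20\rfloor$ there are at most $81q^2\le K$ deletions, and we obtain $\ell=\Omega(n\sqrt K)$.

\subsection{The Term $n\log^2n\log\log n$}
We may assume $\gamma\le1$. Fix a protocol with error at most $1/n$. Let $2^b$ be the largest power of two that is at most $2n/3$, and take disjoint vertex sets $A,B$ with $|A|=2^{b-1}$ and $|B|=2^b$. Set
\[
d=\lfloor\log^{2+\gamma}n\rfloor\le K,\qquad\epsilon=\frac4{\ln n},\qquad\theta=1-\epsilon,\qquad R=\Big\lfloor\frac{\gamma\ln\log n}{4\epsilon}\Big\rfloor=\Theta(\log n\log\log n).
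\]
For each $a\in A$, draw $x^a\in B^d$ uniformly and independently. Alice's graph joins $a$ to all entries of $x^a$. For $I\subseteq[d]$, \emph{query $(a,I)$} is Bob's output when he deletes the edges $\{ax^a_i:i\notin I\}$. It can be computed from the message, $\rho$, and the entries $x^a_i$ with $i\notin I$.

Draw independent levels $\lambda_1,\dots,\lambda_d$ with $\Pr[\lambda_i\ge j]=\theta^j$ for all integers $j\ge0$, and let $J_j=\{i:\lambda_i\ge j\}$. For a vertex $a$ whose entries are distinct, start with $I_0=[d]$, and in round $j=0,\dots,R-1$ make query $(a,I_j)$:
\begin{itemize}
\item If the output is not a maximal matching of the remaining graph, the process \emph{fails}.
\item Otherwise, if $a$ is unmatched, the process \emph{stops}.
\item Otherwise $a$ is matched to $x^a_{i_j}$ for some $i_j\in I_j$, and we set $I_{j+1}=(I_j\cap J_{j+1})\setminus\{i_j\}$.
\end{itemize}
The queries depend on $\rho$, so the error guarantee does not apply to them directly. As in \cite{knpwwy17}, the random removals mask this dependence.

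\begin{lemma}\label{lem:mask}
Fix all the vectors, and let $x^a$ have distinct entries. The process for $a$ fails with probability at most $R/\sqrt n$ over $\rho$ and the levels.
\end{lemma}
\begin{proof}
Fix $\rho$, a round $j$, and a sequence $I_0,\dots,I_j$ that the process can produce. These determine $i_0,\dots,i_{j-1}$. The sequence is produced if and only if $\lambda_{i_r}\ge r$ for all $r<j$, and $\min\{\lambda_i,j\}$ takes a prescribed value for every other index $i$. Conditioned on this event, the levels remain independent. So the probability that $\lambda_{i_r}<j$ for all $r<j$ is $\prod_{s=1}^j(1-\theta^s)$, and in that case $J_j=I_j$. Since $\theta^{-k}\ge1+k\epsilon$,
\[
-\ln\prod_{s\ge1}(1-\theta^s)=\sum_{k\ge1}\frac1{k(\theta^{-k}-1)}\le\sum_{k\ge1}\frac1{k^2\epsilon}\le\frac2\epsilon=\frac{\ln n}2 .
\]
Thus $J_j=I_j$ with conditional probability at least $1/\sqrt n$. Summing over the sequences on which round $j$ fails, and averaging over $\rho$, we get
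\[
\Pr[\text{the process fails in round $j$}]\le\sqrt n\cdot\Pr[\text{query $(a,J_j)$ is answered incorrectly}].
\]
The set $J_j$ is independent of $\rho$, so the last probability is at most $1/n$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:dk}, it remains to show that $\ell=\Omega(nRb)$. Call $a$ \emph{good} if its entries are distinct, its process does not fail, and $|J_R|\ge R(b+1)$. We have
\[
\Exp|J_R|=d\theta^R\ge de^{-2\epsilon R}\ge d/\log^{\gamma/2}n,
\]
whereas $R(b+1)=O(\log^2n\log\log n)$. A Chernoff bound, Lemma~\ref{lem:mask}, and $d^2=o(|B|)$ show that $a$ is good with probability $1-o(1)$. For a good $a$, every set $I_j$ of the process has size at least $|J_R|-R\ge Rb$.

\smallskip\noindent\textbf{Encoding.}
We encode $(x^a)_{a\in A}$ for a decoder that knows $\rho$ and the levels. Write Alice's message, and then, for each $a$, one bit saying whether $a$ is good. If it is not, write $x^a$ using $db$ bits.

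If $a$ is good, let $r\le R$ be the number of rounds in which $a$ was matched. Write $r$ and $i_0,\dots,i_{r-1}$. Then write the entries $x^a_i$ for all other indices $i$, in order, using $b$ bits each, with one exception. If $r<R$, the process stopped in round $r$. By maximality, every $x^a_i$ with $i\in I_r$ then lies in the set $W\subseteq B$ of vertices matched in that round. As $|W|\le|A|=2^{b-1}$, we write each of these entries as its rank in $W$, using $b-1$ bits.

\smallskip\noindent\textbf{Decoding.}
For a good $a$, the indices and the levels determine $I_0\supseteq\dots\supseteq I_r$, so the decoder can parse the description. It then replays the rounds. In round $j$, every entry with index outside $I_j$ was either written in full or recovered in an earlier round. So the decoder can compute query $(a,I_j)$. This yields $x^a_{i_j}$ if $j<r$, and it yields $W$ if $j=r<R$. All of $x^a$ is recovered.

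\smallskip\noindent\textbf{Length.}
For a good $a$, we either omit $R$ entries or save one bit on each of at least $Rb$ entries. Writing $r$ and the indices takes $O(R\log d)=o(Rb)$ bits. The expected number of bits spent on $a$ is therefore at most $db-(1-o(1))Rb$. The code is prefix-free, and the vectors have entropy $|A|db$ given $\rho$ and the levels. Hence
\[
\ell\ge(1-o(1))\,|A|Rb=\Omega(n\log^2n\log\log n).\qedhere
\]
\end{proof}

\section{Optimal Space for Random-order Streams and One-way Protocols}\label{sec:random}
We now run Algorithm~\ref{alg:main} with
\[
L=t\qquad\text{and}\qquad Q=1224K+64t^2 .
\]
Let $m=|E(H)|$; the algorithm does not need to know $m$. The next lemma adapts the residual sparsity property of random-order greedy algorithms (see, e.g., \cite{acgmw15}) to our counters.

\begin{lemma}\label{lem:degree}
W.h.p., for every $p\in[m]$, every vertex $w$ that enters $V(M)$ at the $p$-th insertion has $|X_w|\le17tm/p$.
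\end{lemma}
\begin{proof}
Fix the initial counters and reveal the order one edge at a time. After $p$ insertions, let $Z_v(p)$ be the number of edges $vy$ of $H$ that have not been inserted and have $y$ free. This number never increases with $p$.

Fix $v$ and $p$. We claim that w.h.p., if $v$ is free after $p$ insertions, then $Z_v(p)<8tm/p$. This is trivial for $p<8t$. Otherwise, call step $j\le p$ a \emph{success} if $v$ is not free before it, or $Z_v(j-1)<8tm/p$, or the $j$-th edge joins $v$ to a free vertex. Given the past, each step is a success with probability at least $8t/p$. By comparison with a binomial variable of mean $8t$, the probability of fewer than $t$ successes is at most $e^{-3t}$. If $v$ is free after $p$ insertions and $Z_v(p)\ge8tm/p$, then every success decreased $c_v$, so there were fewer than $L=t$ successes. This proves the claim, and we take a union bound over $v$ and $p$.

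Let $w$ enter $V(M)$ at the $p$-th insertion. If $p=1$, then $|X_w|\le m$. Otherwise, for each $y\in X_w$, the edge $wy$ either is counted by $Z_w(p-1)$ or was put in $T$ during the first $p-1$ insertions. Thus $|X_w|\le8tm/(p-1)+t\le17tm/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The lower bounds are Theorem~\ref{thm:lb}. A random-order algorithm gives a protocol, so it suffices to analyze the algorithm.

\smallskip\noindent\textbf{Space Complexity.}
The table takes $O(nt\log n)=O(n\log^2n)$ bits. By Lemma~\ref{lem:sketch} and \eqref{eq:additive}, the sketches take $O(n\sqrt K+n\log^2n\log\log n)$ bits.

\smallskip\noindent\textbf{Correctness.}
Let $D_p$ be the set of edges of $D$ among the first $p$ insertions. Its size is hypergeometric with mean at most $Kp/m$, so w.h.p.\ $|D_p|\le6Kp/m+t$ for all $p$. For each fixed order, apply Lemma~\ref{lem:damage} with $P=D_p$. We obtain that w.h.p., for all $p$,
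\[
|M\cap D_p|\le\frac{3|D_p|}t+t\le\frac{18Kp}{mt}+2t .
\]
Fix a stream and counters for which this bound and Lemma~\ref{lem:degree} hold.

Consider a query by a vertex $w$ that entered $V(M)$ at the $p$-th insertion, and suppose that all earlier answers were correct. Lemma~\ref{lem:repair} gives $|S|\le2K$ and $|S|\le36Kp/(mt)+4t$. If $|S|\le8t$, then $|S|\cdot|X_w\cap S|\le64t^2$. Otherwise $|S|\le72Kp/(mt)$, and
\[
|S|\cdot|X_w\cap S|\le\frac{72Kp}{mt}\cdot\frac{17tm}p=1224K .
\]
In both cases Lemma~\ref{lem:sketch} applies. As in the proof of Theorem~\ref{thm:ub}, w.h.p.\ all answers are correct and the output is a maximal matching.
\end{proof}

\section{Deletions Incident to Few Vertices}\label{sec:cover}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Run Algorithm~\ref{alg:main} with $L=1$ and $Q=4k^2$. Use the sketch of Lemma~\ref{lem:sketch} with $K=n$, so that it allows any number of deletions. The space is $O(nk+n\log^3n)=O(nk)$. Since $M$ is a matching and $k$ vertices cover $D$, we have $|M\cap D|\le k$. By Lemma~\ref{lem:repair}, every query up to and including the first incorrectly answered one has $|S|\le2k$. Correctness follows as in Theorem~\ref{thm:ub}. The lower bound is Lemma~\ref{lem:dk} with $q=\lfloor k/20\rfloor$.
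\end{proof}

\section{Conclusion}\label{sec:conclusion}
For $K\ge\log^{2+\gamma}n$, we determined the complexity of \MM{} with $K$ deletions up to a constant factor in random-order streams and for one-way protocols. In arbitrary-order streams, we determined it up to a factor $O(\sqrt{\log(2n^2/K)})$.

The main open question is whether $O(n\sqrt K+n\poly\log n)$ bits suffice in arbitrary order. A negative answer cannot come from splitting the stream between two parties. Indeed, Alice can apply Theorem~\ref{thm:random} to the graph at the end of her part, and Bob can apply his net deletions and then add his net insertions greedily.

\appendix
\section{Technical Lemma}
\begin{lemma}\label{lem:tech}
For every real $d>0$, a set of size $a$ has at most $2^{3\sqrt{ad}}$ subsets of size at most $d$.
\end{lemma}
\begin{proof}
If $d\ge a$, there are $2^a\le2^{\sqrt{ad}}$ subsets. Otherwise, let $x=a/d>1$. Then
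\[
\sum_{j\le d}\binom aj\le x^d\sum_{j=0}^a\binom ajx^{-j}=x^d(1+1/x)^a\le(ex)^d .
\]
Since $\ln x\le2(\sqrt x-1)$, we have $\log(ex)\le2\sqrt x\log e\le3\sqrt x$. Hence $(ex)^d\le2^{3d\sqrt x}=2^{3\sqrt{ad}}$.
\end{proof}

\end{document}
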